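# The real section conjecture by a cochain computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pál's topological section conjecture: if a group of prime order $p$ acts on a finite CW-complex whose mod $p$ cohomology dies in finite covers, then the components of the fixed locus correspond bijectively to the conjugacy classes of sections of the completed fundamental exact sequence. Injectivity and surjectivity both follow from one descending induction on cellular cochains, applied in degrees $0$ and $-1$ respectively. No pro-spaces or spectral sequences are needed.

## 1. Introduction

**Notation 1.1.** Fix a set of primes $\Sigma$. A *$\Sigma$-group* is a finite group whose order has all its prime factors in $\Sigma$, and a superscript $\Sigma$ denotes completion with respect to such groups. Let $V$ be a smooth, projective, geometrically connected variety over $\mathbb R$, and suppose that $2\in\Sigma$. Each real point of $V$ splits the sequence of completed étale fundamental groups
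$$1\to\pi_1^\Sigma(V_{\mathbb C})\to\pi_1^\Sigma(V)\to\operatorname{Gal}(\mathbb C|\mathbb R)\to1 .$$
The conjugacy class of this splitting depends only on the component of $V(\mathbb R)$ containing the point. This gives a map $\iota_V$ from $\pi_0(V(\mathbb R))$ to the set of conjugacy classes of sections.

**Definition 1.2.** Let $p$ be a prime. Following [7], call a connected, locally path-connected space $X$ *$(\Sigma,p)$-erasable* if it has the following property. Whenever $\mathcal F$ is a locally constant $p$-torsion sheaf on $X$ with finite stalks and with a $\Sigma$-group as monodromy group, each class in $H^k(X,\mathcal F)$ with $k>0$ vanishes on some connected Galois cover of $X$ whose group is a $\Sigma$-group.

**Theorem 1.3** (Pál). *If $V(\mathbb C)$ is $(\Sigma,2)$-erasable, then $\iota_V$ is bijective.*

Pál [7] deduces this from his main result, a statement about groups of prime order acting on finite complexes (Theorem 2.4 below). The purpose of this note is to give a simpler proof of that result in its full generality.

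Hyperbolic curves and abelian varieties were first treated by Mochizuki [6]. Further proofs for curves are due to Stix [9], Wickelgren [11] and Bresciani–Vistoli [3]. The last is elementary, but it is specific to curves and torsors under semiabelian varieties. Holzschuh [4] proves a homotopical version in all dimensions by means of the Sullivan conjecture. Analogues for torsion in profinite completions of good groups were obtained by Minasyan–Zalesskii [5] and Boggi–Zalesskii [1], using theorems of Brown and Scheiderer on group cohomology. See also Symonds [10] for permutation complexes over profinite groups.

The closest work is [7] itself. There a section is made to act on a pro-universal cover. A Smith theorem for pro-spaces is then proved by Borel's method, through the Hochschild–Serre spectral sequence of a pair, and the points of the fixed pro-space are compared with sections.

We keep Pál's idea of letting a section act on the finite covers, and Lemmas 3.2 and 3.4 are streamlined forms of steps in his argument. We replace the rest by Proposition 4.2, whose proof takes a few lines. It is applied to two explicit cochains: the constant $1$, and the indicator function of a component of the fixed locus. The cohomology of the fixed loci and of the orbit spaces never has to be considered. The operators and the descending induction in Proposition 4.2 come from Smith's original method ([8]; see [2, Chapter III]). The compactness remark that ends the proof of surjectivity also occurs in [5]. What we contribute is this direct route to the theorem.

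**Contents 1.4.** Section 2 states the main theorem. Section 3 introduces the finite covers and their cochains, and Section 4 proves the theorem. These sections use only covering spaces and basic facts on cellular and sheaf cohomology. Section 5 deduces Theorem 1.3.

## 2. Basic setup

**Definition 2.1.** Let $G=\langle g\rangle$ have prime order $p\in\Sigma$, and let $X$ be a connected finite $G$-CW complex. Thus $G$ permutes the cells, a cell mapped to itself is fixed pointwise, and $X^G$ is a subcomplex. Let $q:\widetilde X\to X$ be the universal cover and $\pi$ its deck group. Let $\Gamma$ be the group of pairs $(\phi,h)$, where $h\in G$ and $\phi$ is a homeomorphism of $\widetilde X$ with $q\phi=hq$. It acts on $\widetilde X$ and fits into an exact sequence
$$1\to\pi\to\Gamma\to G\to1.$$

Suppose that $u\in\widetilde X$ lies over $X^G$. Since $\pi$ is simply transitive on the fibres of $q$, exactly one element $h_u\in\Gamma$ above $g$ fixes $u$. We have $h_u^p=1$, because $h_u^p$ lies in $\pi$ and fixes $u$.

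**Definition 2.2.** Let $\mathcal K$ be the set of subgroups $K\le\pi$ which are normal in $\Gamma$ and for which $\Gamma/K$ is a $\Sigma$-group. It contains $\pi$ and is closed under finite intersections. A normal subgroup of $\Gamma$ whose quotient is a $\Sigma$-group contains a member of $\mathcal K$, namely its intersection with $\pi$. So does a normal subgroup of $\pi$ whose quotient is a $\Sigma$-group: intersect its at most $p$ conjugates in $\Gamma$. Hence $\Gamma^\Sigma=\varprojlim_{\mathcal K}\Gamma/K$ and $\pi^\Sigma=\varprojlim_{\mathcal K}\pi/K$, and the sequence
$$1\to\pi^\Sigma\to\Gamma^\Sigma\to G\to1$$
is exact. We identify a section of this sequence with its value at $g$. So a *section* is an element $s\in\Gamma^\Sigma$ above $g$ with $s^p=1$. Write $\operatorname{Sec}^\Sigma(X,G)$ for the set of $\pi^\Sigma$-conjugacy classes of sections. The image of $h_u$ in $\Gamma^\Sigma$ is a section, which we also denote by $h_u$.

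**Lemma 2.3.** *The class of $h_u$ depends only on the component of $X^G$ containing $q(u)$.*

*Proof.* We have $h_{\gamma u}=\gamma h_u\gamma^{-1}$ for $\gamma\in\pi$, so the class depends only on $q(u)$. Lift a path in $X^G$ starting at $q(u)$ to a path from $u$ to some point $v$. By uniqueness of lifts, $h_u$ fixes the lifted path. Hence $h_v=h_u$. $\square$

We obtain a map $\iota:\pi_0(X^G)\to\operatorname{Sec}^\Sigma(X,G)$. The main theorem is the following.

**Theorem 2.4** (Pál [7, Theorem 2.4]). *Let $G$ be a group of prime order $p\in\Sigma$, and let $X$ be a finite $G$-CW complex which is $(\Sigma,p)$-erasable. Then $\iota$ is bijective.*

In the next two sections $X$ and $G$ satisfy these hypotheses.

## 3. The finite covers

**Definition 3.1.** Orient the cells of $X$ in a $G$-invariant way. For $K\in\mathcal K$, give the connected finite cover $X_K=K\backslash\widetilde X$ the lifted cells and orientations. Note that $X_\pi=X$. Let $C^k(X_K)$ be the group of $\mathbb F_p$-valued functions on the $k$-cells of $X_K$, and let $d$ be the cellular coboundary. For $L\le K$, pullback embeds $C^k(X_K)$ in $C^k(X_L)$, compatibly with $d$. Put
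$$C^k=\bigcup_{K\in\mathcal K}C^k(X_K)\qquad(k\ge0).$$
Augment this complex by $C^{-1}=\mathbb F_p$, with $d$ sending a scalar to the corresponding constant function on vertices, and put $C^{-2}=0$. Note that $C^k=0$ for $k>\dim X$.

**Lemma 3.2.** *The complex $C^\bullet$ is exact.*

*Proof.* It is exact in degrees $-1$ and $0$ because every $X_K$ is non-empty and connected. For $k>0$ we must show that each class $c\in H^k(X_K,\mathbb F_p)$ vanishes on some $X_L$ with $L\le K$.

Let $\mathcal F$ be the direct image of the constant sheaf $\mathbb F_p$ under $X_K\to X$. It is locally constant with finite stalks and monodromy group $\pi/K$. Direct image under a finite cover is exact and commutes with base change. So for every cover $Z\to X$, the pullback map $H^k(X,\mathcal F)\to H^k(Z,\mathcal F|_Z)$ is identified with the pullback map
$$H^k(X_K,\mathbb F_p)\to H^k(X_K\times_XZ,\mathbb F_p).$$
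By erasability this map kills $c$ for some $Z=N\backslash\widetilde X$, where $N$ is normal in $\pi$ and $\pi/N$ is a $\Sigma$-group. Choose $L\in\mathcal K$ inside $K\cap N$. Then $X_L\to X_K$ factors through $X_K\times_XZ$, so $c$ vanishes on $X_L$. $\square$

**Definition 3.3.** The group $\Gamma/K$ acts on $X_K$, and its subgroup $\pi/K$ acts freely. Let $s$ be a section, with image $s_K\in\Gamma/K$. Letting $g$ act as $s_K$ defines an action of $G$ on each $X_K$. These actions are compatible with the maps $X_L\to X_K$ and lift the given action on $X$. Fixed points in $X_K$ will always refer to this action.

The action permutes the oriented cells. A cell mapped to itself is fixed pointwise, since it projects bijectively onto a cell of $X$ with the same property. So the closed set $X_K^G$ is a union of open cells, that is, a subcomplex.

**Lemma 3.4.** *A point $Ku\in X_K$ is fixed if and only if $q(u)\in X^G$ and $s_K=h_uK$.*

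*Proof.* A fixed point lies over $X^G$, so we may assume that $q(u)\in X^G$. Then $h_uK$ fixes $Ku$, and it differs from $s_K$ by an element of $\pi/K$, which acts freely. $\square$

## 4. The cochain computation

Fix a section $s$. Define an operator $t$ on $C^k(X_K)$ by
$$(ta)(e)=a(s_Ke)-a(e).$$
These operators are compatible with pullback, so they define an operator $t$ on $C^\bullet$, which we take to be zero on $C^{-1}$. It commutes with $d$. Moreover $t^p=0$, because $s^p=1$ and we are in characteristic $p$.

**Lemma 4.1.** *Let $k\ge 0$ and $0<i<p$. If $b\in C^k(X_K)$ vanishes on the fixed cells and $t^ib=0$, then $b\in t^{p-i}C^k(X_K)$.*

*Proof.* The cells which are not fixed fall into orbits of size $p$. The functions on one such orbit form a free module of rank one over $\mathbb F_p[G]=\mathbb F_p[t]/(t^p)$. In this module the kernel of $t^i$ is the image of $t^{p-i}$. $\square$

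**Proposition 4.2.** *Let $k\ge-1$, $0<i<p$ and $a\in C^k$. If $da\in t^iC^{k+1}$, then $a\in dC^{k-1}+t^iC^k$.*

*Proof.* We use descending induction on $k$, for all $i$ at once. For $k>\dim X$ there is nothing to prove.

Write $da=t^ib$ with $b\in C^{k+1}(X_K)$. Replacing the values of $b$ on the fixed cells by $0$ does not change $t^ib$, so we may assume that $b$ vanishes on $X_K^G$. As this is a subcomplex, $db$ vanishes on it too. Also $t^i\,db=dda=0$, so $db\in t^{p-i}C^{k+2}$ by Lemma 4.1. By induction,
$$b=dc+t^{p-i}c'\qquad\text{with }c\in C^k,\ c'\in C^{k+1}.$$
Applying $t^i$ gives $da=d(t^ic)$. Thus $a-t^ic$ is a cocycle, and it is a coboundary by Lemma 3.2. $\square$

**Proof of Theorem 2.4.** *Surjectivity.* Let $s$ be a section, and suppose that some $X_K$ has no fixed vertex. Take $a=1\in C^{-1}$. The constant function $da\in C^0(X_K)$ is killed by $t$, so it lies in $t^{p-1}C^0$ by Lemma 4.1. Proposition 4.2 then gives
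$$1\in dC^{-2}+t^{p-1}C^{-1}=0,$$
which is absurd.

Hence every $X_K$ has a fixed point. By Lemma 3.4, for every $K$ there is a $u$ with $s_K=h_uK$. In other words, $s$ lies in the closure of the set of sections $h_u$. This set is contained in the union of the conjugacy classes in the image of $\iota$. Each of these classes is compact, and there are finitely many of them because $\pi_0(X^G)$ is finite. So their union is closed and contains $s$.

*Injectivity.* Let $y=q(u)$ and $z=q(v)$ be vertices of $X^G$ such that $h_u$ and $h_v$ are conjugate under $\pi^\Sigma$. Since every component of $X^G$ contains a vertex, it suffices to show that $y$ and $z$ lie in the same component.

Take $s=h_u$. For each $K$ there is a $\gamma\in\pi$ with $s_K=\gamma h_v\gamma^{-1}K=h_{\gamma v}K$. So by Lemma 3.4, every $X_K$ has a fixed vertex above $y$ and a fixed vertex above $z$.

Let $a\in C^0(X)$ be the indicator function of the vertices in the component of $X^G$ containing $y$. Then $ta=0$, so $t\,da=0$. Also $da$ vanishes on the fixed edges, as both ends of such an edge lie in one component of $X^G$. Lemma 4.1 gives $da\in t^{p-1}C^1$, and Proposition 4.2 gives
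$$a=\lambda+t^{p-1}c$$
on some $X_K$, with $\lambda$ constant and $c\in C^0(X_K)$. The function $t^{p-1}c$ vanishes at fixed vertices. Evaluating at those above $y$ and $z$, we find $a(z)=\lambda=a(y)=1$. Thus $z$ lies in the component of $y$. $\square$

**Remark 4.3.** The argument uses only boundedly many covers. Let $n=\dim X$ and $K_0\in\mathcal K$. By Lemma 3.2 and the finiteness of the cohomology groups, there is a chain $K_0\ge\dots\ge K_n$ in $\mathcal K$ such that each map $X_{K_{j+1}}\to X_{K_j}$ is zero on mod $p$ cohomology in positive degrees.

Run the two arguments above starting on $X_{K_0}$. All the cochains $b$ in the induction can be chosen on $X_{K_0}$. A finer cover is needed only when Lemma 3.2 is applied in positive degree, which happens once in each of the degrees $n,\dots,1$. So only the action on $X_{K_n}$ is used. It follows that every element of order $p$ in $\Gamma/K_n$ above $g$ agrees modulo $K_0$ with some $h_u$. It also follows that distinct components of $X^G$ give distinct $\pi/K_n$-conjugacy classes in $\Gamma/K_n$.

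## 5. Application to geometry

We use two classical theorems.

* A compact smooth manifold with a smooth action of a finite group $G$ has an equivariant triangulation, and hence the structure of a finite $G$-CW complex [12].
* For a scheme of finite type over $\mathbb C$, taking complex points is an equivalence from finite étale covers to finite topological covers [13, Exposé XII, Théorème 5.1].

**Proof of Theorem 1.3.** Let $G=\operatorname{Gal}(\mathbb C|\mathbb R)$ act on $X=V(\mathbb C)$. By the first theorem $X$ is a finite $G$-CW complex, and $X^G=V(\mathbb R)$.

By the second theorem and Galois descent, finite étale covers of $V$ are equivalent to finite covers of $X$ equipped with a lift of the action of $G$. These in turn are equivalent to finite $\Gamma$-sets, through $S\mapsto\pi\backslash(\widetilde X\times S)$. This identifies the exact sequence of Notation 1.1 with that of Definition 2.2.

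For a real point $y=q(u)$, the map $\sigma\mapsto[u,\sigma]$ identifies $S$ with the fibre over $y$. Complex conjugation acts on this fibre as $h_u$, since $h_u$ lies above $g$ and fixes $u$. So the section attached to $y$ is $h_u$, up to conjugacy. Therefore $\iota_V=\iota$, and Theorem 2.4 applies with $p=2$. $\square$
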